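\documentclass[a4paper]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\order}[1]{\lvert#1\rvert}
\newcommand{\mob}{M\"{o}bius }
\newcommand{\mobfn}[2]{\mu[#1,#2]}
\newcommand{\mobp}[1]{\mu[#1]}
\newcommand{\e}{\mathrm{e}}

\title{End points of permutations and the principal \mob function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
    We give a simpler proof of the theorem of Brignall and Marchant
    that $\mobfn{1}{\pi}=0$ whenever the permutation $\pi$ has both
    an ascending and a descending interval of length two.

    By comparing the first and last entries of a permutation, we write
    the principal \mob function as a difference of two functions.
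    One is zero when there is an ascending interval of length two,
    and the other is zero when there is a descending one.

    We also include a self-contained deduction of the asymptotic lower
    bound $(1-1/\e)^2>0.3995$ for the proportion of permutations with
    $\mobfn{1}{\pi}=0$.
\end{abstract}

\section{Introduction}

All permutations in this paper are non-empty.
An \emph{occurrence} of a permutation $\sigma$ in a permutation $\pi$
is a set of points of $\pi$ in the same relative order as the points of
$\sigma$. When there is one, we say that $\pi$ \emph{contains} $\sigma$,
and write $\sigma\leq\pi$. For instance, the entries $352$ of $35142$
form an occurrence of $231$.

Containment is a partial order with least element $1$.
Its \mob function has $\mobfn{\sigma}{\pi}=0$ for $\sigma\not\leq\pi$,
and is otherwise fixed by the conditions
\[
\mobfn{\sigma}{\sigma}=1,
\qquad
\sum_{\sigma\leq\tau\leq\pi}\mobfn{\sigma}{\tau}=0
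\quad\text{for }\sigma<\pi.
\]
Our subject is the \emph{principal \mob function}
$\mobp{\pi}=\mobfn{1}{\pi}$, and the reason why it vanishes so often.

Wilf~\cite{Wilf} asked for the \mob function of this poset.
Sagan and Vatter~\cite{SV} answered the question for layered permutations,
and Burstein, Jel\'{\i}nek, Jel\'{\i}nkov\'{a} and
Steingr\'{\i}msson~\cite{BJJS} for separable permutations.
Smith~\cite{Smith} observed that a monotone interval of length three,
wherever it lies in $\pi$, forces $\mobp{\pi}=0$.

Brignall and Marchant~\cite{BM} proved that $\mobp{\pi}=0$ if $\pi$ has
opposing adjacencies, that is, an ascending and a descending interval of
length two. They concluded that, asymptotically, at least $39.95\%$ of
permutations are zeros of $\mu$.

Brignall, Jel\'{\i}nek, Kyn\v{c}l and Marchant~\cite{BJKM}
(see also~\cite{Marchant}) put this bound in the form $(1-1/\e)^2$,
and gave two proofs of the vanishing theorem, one by diamond-tipped posets
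and one by normal embeddings. These are the simplest earlier proofs that we
know. Like the original, each handles the two adjacencies together, and
rests on a cancellation among the four permutations obtained by
shrinking neither, one or both of them.

We show that the adjacencies can be handled one at a time, each by a single
subtraction. The new ingredient is a splitting of $\mu$, which comes from
the fact that $1$ is the only permutation whose first and last entries are
equal. The proof is in Section~\ref{section-opposing}, and uses nothing
beyond the definition of $\mu$.
Sections~\ref{section-nice} and~\ref{section-proportion} prove, by known
methods, the other two main results of~\cite{BM} on the principal
\mob function, so that the account is complete.

\section{Definitions and notation}

We write $\order{\pi}$ for the length of $\pi$.
An \emph{interval} of $\pi$ is a non-empty set of points whose positions
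are consecutive and whose values are consecutive.
If an occurrence of $\tau$ in $\pi$ meets an interval of $\pi$, then the
points they share form an interval of $\tau$.

An interval order-isomorphic to $12$ is an \emph{up-adjacency}, and one
order-isomorphic to $21$ is a \emph{down-adjacency}.
A permutation with both kinds has \emph{opposing adjacencies}.
To \emph{merge} an adjacency is to delete one of its two points; the
resulting permutation is the same whichever point is deleted.
As an example, $346215$ has the up-adjacency $34$ and the down-adjacency
$21$, and merging the first of these gives $35214$.

Let $\chi(P)$ be $1$ if the statement $P$ is true, and $0$ if it is false.
The definition of the principal \mob function then reads
\begin{equation}
\label{equation-mu}
\sum_{\tau\leq\pi}\mobp{\tau}=\chi(\order{\pi}=1).
\end{equation}
With any other right-hand side, such an equation still defines exactly one
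function, since it gives the value at $\pi$ in terms of values at shorter
permutations.

\section{Permutations with opposing adjacencies}
\label{section-opposing}

In this section we prove the main theorem, and then record a stronger
statement that the proof supplies.

We use two functions, $u$ and $d$, defined by requiring that, for every
$n$ and every permutation $\pi$ of length $n$,
\begin{equation}
\label{equation-ud}
\sum_{\tau\leq\pi}u(\tau)=\chi(\pi_1\leq\pi_n),
\qquad
\sum_{\tau\leq\pi}d(\tau)=\chi(\pi_1<\pi_n).
\end{equation}
Table~\ref{table-values} gives some of their values, for illustration only.

\begin{table}[!ht]
\[
\begin{array}{lrrrrrrrrrrr}
\toprule
\pi        & 1 & 12 & 21 & 123 & 132 & 213 & 231 & 312 & 321 & 1243 & 2413\\
\midrule
u(\pi)     & 1 &  0 & -1 &   0 &   1 &   1 &   0 &   0 &   0 &    0 &   -1\\
d(\pi)     & 0 &  1 &  0 &   0 &   0 &   0 &  -1 &  -1 &   0 &    0 &    2\\
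\mobp{\pi} & 1 & -1 & -1 &   0 &   1 &   1 &   1 &   1 &   0 &    0 &   -3\\
\bottomrule
\end{array}
\]
\caption{The functions $u$, $d$ and $\mu$ on some short permutations.}
\label{table-values}
\end{table}

\subsection{Splitting the principal \mob function}

\begin{theorem}[Brignall and Marchant~\cite{BM}]
    \label{theorem-opposing}
    Every permutation $\pi$ with opposing adjacencies satisfies
    $\mobp{\pi}=0$.
\end{theorem}
\begin{proof}
    Since $\pi_1=\pi_n$ exactly when $n=1$, the function $u-d$ satisfies
    Equation~\ref{equation-mu}, and so $\mu=u-d$.
    It is therefore enough to show that an up-adjacency in $\pi$ forces
    $u(\pi)=0$, and that a down-adjacency forces $d(\pi)=0$.

    We use induction on $\order{\pi}$.
    Merge an up-adjacency of $\pi$ to obtain $\pi'$.
    The right-hand side of the equation for $u$ is the same for $\pi$ and
    $\pi'$: if $\order{\pi}>2$ we can merge without deleting an end point,
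    and otherwise $\pi=12$ and $\pi'=1$ both give $1$.
    Subtracting,
    \[
    \sum_{\tau\leq\pi,\ \tau\not\leq\pi'}u(\tau)=0.
    \]
    An occurrence in $\pi$ of any $\tau$ in this sum uses both points of
    the adjacency, so $\tau$ has an up-adjacency.
    By induction every term with $\tau\neq\pi$ is zero, and hence
    $u(\pi)=0$.

    The same argument applies to $d$ and a down-adjacency, as $\pi=21$ and
    $\pi'=1$ both give $0$ in the equation for $d$.
\end{proof}

The subtraction step is familiar. Applied to $\mu$ itself, it is the
``narrow-tipped'' argument of~\cite{BJKM}, and it can be seen as a case of
Rota's theorem on Galois connections~\cite{Rota}.
Inverting a freely chosen auxiliary function is a device used by
Jel\'{\i}nek, Kantor, Kyn\v{c}l and Tancer~\cite{JKKT}, and in~\cite{BJKM},
with counts of embeddings.
What we believe to be new is the choice of $u$ and $d$, which lets the
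subtraction work for a single adjacency.

\subsection{Extending Theorem~\ref{theorem-opposing}}

The proof also says something about permutations with only one kind of
adjacency. Call a permutation \emph{rising} if its first entry is less than
its last, and \emph{falling} if its first entry is greater than its last.

\begin{corollary}
    \label{corollary-one-sided}
    If $\pi$ has a down-adjacency, then
    $\sum_{\tau\text{ rising}}\mobfn{\tau}{\pi}=0$.
    If $\pi$ has an up-adjacency, then
    $\sum_{\tau\text{ falling}}\mobfn{\tau}{\pi}=0$.
\end{corollary}
\begin{proof}
    \mob inversion~\cite[Proposition 3.7.1]{Stanley} states that if
    $F(\pi)=\sum_{\tau\leq\pi}f(\tau)$ for all $\pi$, then
    $f(\pi)=\sum_{\tau\leq\pi}\mobfn{\tau}{\pi}F(\tau)$.
    Taking $f=d$ shows that the first sum is $d(\pi)$.
    Taking $f(\tau)=\chi(\tau=1)-u(\tau)$, for which $F$ is the indicator
    of the falling permutations, shows that the second sum is $-u(\pi)$
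    when $\pi\neq1$.
    The proof of Theorem~\ref{theorem-opposing} shows that these values
    are zero.
\end{proof}

A vanishing sum of a similar kind, taken over the decreasing permutations,
appears in~\cite{JKKT}.

\section{Permutations containing a nice interval}
\label{section-nice}

In this section we apply the same subtraction to $\mu$ itself.
The argument is that given for narrow permutations in~\cite{BJKM}.

Following~\cite{BM}, call $\phi$ \emph{strongly zero} if $\mobp{\pi}=0$
for every $\pi$ with an interval order-isomorphic to $\phi$.
A \emph{core} of $\phi$ is a permutation $\psi<\phi$ of length
$\order{\phi}-1$ such that each $\upsilon<\phi$ is either contained in
$\psi$ or strongly zero.
If $\phi$ has a core and $\mobp{\phi}=0$, then $\phi$ is \emph{nice}.

\begin{theorem}[Brignall and Marchant~\cite{BM}]
    \label{theorem-nice}
    Every nice permutation is strongly zero.
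\end{theorem}
\begin{proof}
    Let $\phi$ be nice, with core $\psi$.
    As $\mobp{\phi}=0$, we have $\order{\phi}\geq3$.
    Let $\pi$ have an interval order-isomorphic to $\phi$; we show that
    $\mobp{\pi}=0$ by induction on $\order{\pi}$.
    Delete a point of the interval so as to leave a copy of $\psi$, and
    call the result $\pi'$.
    Neither $\pi$ nor $\pi'$ has length one, so
    Equation~\ref{equation-mu} gives
    \[
    \sum_{\tau\leq\pi,\ \tau\not\leq\pi'}\mobp{\tau}=0.
    \]
    Take $\tau\neq\pi$ in this sum, and an occurrence of $\tau$ in $\pi$.
    The occurrence meets the interval in a copy of some
    $\upsilon\leq\phi$, and this copy is an interval of $\tau$.
    We have $\upsilon\not\leq\psi$, since otherwise the copy could be moved
    within the interval to give an occurrence of $\tau$ in $\pi'$.
    So either $\upsilon$ is strongly zero, or $\upsilon=\phi$ and the
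    inductive hypothesis applies.
    In both cases $\mobp{\tau}=0$, and this leaves $\mobp{\pi}=0$.
\end{proof}

\section{The proportion of permutations with $\mobp{\pi}=0$}
\label{section-proportion}

Write $Z(n)$ for the proportion of permutations $\pi$ of length $n$ with
$\mobp{\pi}=0$, and $Q(n)$ for the proportion with opposing adjacencies.
Theorem~\ref{theorem-opposing} gives $Z(n)\geq Q(n)$.
We find the limit of $Q(n)$ by the standard method of binomial moments,
which avoids the enumeration of simple permutations used in~\cite{BM}.
The limiting distribution of the number of adjacencies goes back to
Wolfowitz~\cite{Wolfowitz} and Kaplansky~\cite{Kaplansky}, but we do not
need to assume it.

\begin{theorem}[{\cite{BM,BJKM}}]
    \label{theorem-proportion}
    We have
    \[
    \liminf_{n\to\infty}Z(n)\geq\lim_{n\to\infty}Q(n)
    =\left(1-\frac{1}{\e}\right)^2>0.3995.
    \]
\end{theorem}
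\begin{proof}
    Let $M_n(i,j)$ be the number of ways to choose a permutation of length
    $n$ and mark $i$ of its up-adjacencies and $j$ of its down-adjacencies.
    Every integer $x\geq0$ satisfies
    $\chi(x\geq1)=-\sum_{i\geq1}(-1)^i\binom{x}{i}$.
    Applying this to the number of adjacencies of each kind, multiplying,
    and averaging over permutations, we obtain
    \begin{equation}
    \label{equation-sieve}
    Q(n)=\sum_{i,j\geq1}(-1)^{i+j}\,\frac{M_n(i,j)}{n!}.
    \end{equation}

    Put $k=i+j$. If $k\geq n$ then $M_n(i,j)=0$, so suppose that $k<n$.
    A marked permutation is determined by the left-hand positions of the
    marked adjacencies, their directions, and the permutation of length
    $n-k$ left by merging them all.
    Conversely, any such data arise from a marked permutation, provided
    that no two of the $k$ positions are consecutive.
    There are $\binom{n-k}{k}$ such sets of positions in
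    $\{1,\ldots,n-1\}$, and so
    \[
    \binom{n-k}{k}\binom{k}{i}(n-k)!
    \;\leq\; M_n(i,j)\;\leq\;
    \binom{n}{k}\binom{k}{i}(n-k)!=\frac{n!}{i!\,j!}.
    \]
    For fixed $k$, the ratio $\binom{n-k}{k}/\binom{n}{k}$ tends to $1$.
    Thus $M_n(i,j)/n!$ is at most $1/(i!\,j!)$, and tends to this value.
    Dominated convergence in Equation~\ref{equation-sieve} now gives
    \[
    \lim_{n\to\infty}Q(n)
    =\sum_{i,j\geq1}\frac{(-1)^{i+j}}{i!\,j!}
    =\left(1-\frac{1}{\e}\right)^2.\qedhere
    \]
\end{proof}

A permutation with opposing adjacencies is strongly zero, because any
interval order-isomorphic to it includes adjacencies of both kinds.
The bound therefore holds for the proportion of strongly zero permutations
as well.

\section{Concluding remarks}

\subsection{Comparison with the earlier proofs}

Let $\lambda$, $\rho$ and $\gamma$ be obtained from $\pi$ by merging a
down-adjacency, an up-adjacency, and both.
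The proof in~\cite{BM} and the first proof in~\cite{BJKM} apply
inclusion-exclusion to the permutations below $\lambda$ and those below
$\rho$. Two exceptional sets must then be discarded.
One consists of the permutations strictly below $\pi$ that are below
neither $\lambda$ nor $\rho$.
The other consists of those below both but not below $\gamma$, such as
$4312$ when $\pi=53128746$.
The second proof in~\cite{BJKM} works instead with an inversion formula and
a sign-reversing involution on embeddings.

Our proof of Theorem~\ref{theorem-opposing} needs none of these steps,
since it never looks at two adjacencies at once.
It also accounts for the hypothesis: $\mu$ has two parts, and each kind of
adjacency removes one of them.

\subsection{The role of the lower bound}

The lower bound $1$ enters the proof of Theorem~\ref{theorem-opposing} only
through the identity
\[
\chi(\order{\pi}=1)=\chi(\pi_1\leq\pi_n)-\chi(\pi_1<\pi_n).
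\]
The first term on the right is unchanged by merging an up-adjacency, and the
second by merging a down-adjacency.
A splitting of $\chi(\pi=\sigma)$ with these two properties would prove the
same theorem for $\mobfn{\sigma}{\pi}$.
As noted in~\cite{BM}, that statement fails in general; for instance,
$\mobfn{12}{1243}=1$.

\end{document}
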